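# A short proof of the optimal large-time estimates for thermoelastic plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ikehata proved that the displacement and temperature of a thermoelastic plate in $\mathbb R^n$ have $L^2$ norms of exact order $t^{1-n/4}$ and $t^{-n/4}$. We give a one-page proof of a stronger statement. It computes no characteristic roots and uses no frequency cut-offs: the upper and lower bounds come from a single scaling identity. We also give short proofs of their results on asymptotic profiles and singular limits.

## 1. Known results and what is new

For $n\ge1$ and $\epsilon>0$, consider on $\mathbb R^n$ the problem

$$
u_{tt}+\Delta^2u+\Delta\theta=0,\qquad 
\epsilon\theta_t-\Delta\theta-\Delta u_t=0,\qquad
(u,u_t,\theta)|_{t=0}=(u_0,u_1,\theta_0). \tag{1}
$$

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^n)$ norm, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $P_f=\int f\,dx$. The space $L^{1,1}$ consists of those $f$ with $(1+|x|)f\in L^1$. The solution of (1) is obtained by solving the Fourier-transformed system for each $\xi$. For data in $H^2\times L^2\times L^2$, it is the usual finite-energy solution.

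### Previous work

Decay estimates for the energy variables $(\Delta u,u_t,\theta)$ are classical; see Muñoz Rivera–Racke [6], Denk–Racke [5] and Racke–Ueda [7]. In particular, [7] gives a Gaussian bound for their Fourier transforms. Dividing this bound by $|\xi|^2$ does not control $\|u\|_2$ when $n\le4$ [2, Remark 1.1]. The main theorem of Chen and Ikehata overcomes this obstacle.

**Theorem CI** ([2, Theorem 2.1]). *Let $\epsilon=1$, $u_0\in H^2\cap L^1$ and $u_1,\theta_0\in L^2\cap L^1$. For $t\gg1$,*

$$
\begin{aligned}
\|u(t)\|_2&\lesssim t^{-n/4}\|u_0\|_{L^2\cap L^1}+t^{1-n/4}\|(u_1,\theta_0)\|_{L^2\cap L^1},\\
\|\theta(t)\|_2&\lesssim t^{-1-n/4}\|u_0\|_{\dot H^2\cap L^1}+t^{-n/4}\|(u_1,\theta_0)\|_{L^2\cap L^1}.
\end{aligned}
$$

*If also $u_1,\theta_0\in L^{1,1}$, these rates are optimal: for $t\gg1$,*

$$
\|u(t)\|_2\gtrsim t^{1-n/4}|P_{u_1}|,\qquad \|\theta(t)\|_2\gtrsim t^{-n/4}|P_{\theta_0}|.
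$$

The proof in [2, Section 3] reduces (1) to a third-order equation, solves its characteristic cubic and computes three kernels. It cancels their singularities by trigonometric rearrangement and estimates them in separate frequency zones. For the lower bounds, it constructs explicit profiles, bounds them from below and estimates the remainders using the weight.

Two later papers are relevant. Chen and Liu [3] study the system with an additional cooling term. They remark that their convolution-splitting argument relaxes $L^{1,1}$ to $L^1$ in Theorem CI. Aslan and Chen [1] extend the upper estimates to $L^q$ for $1\le q\le\infty$. Both papers keep the third-order reduction and the representation by characteristic roots. I know of no earlier proof of Theorem CI that avoids this representation.

### The result

**Theorem 1.** *Let $n\ge1$ and $\epsilon>0$. There are constants $C,c>0$ and norms $N_1,N_3$ on $\mathbb C^2$, depending only on $n$ and $\epsilon$, such that the following hold for all $u_0,u_1,\theta_0\in L^1$.*

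**(a)** *For every $t>0$,*

$$
t^{-1}\|u(t)\|_2+\|\theta(t)\|_2\le Ct^{-n/4}\big(t^{-1}\|u_0\|_1+\|u_1\|_1+\|\theta_0\|_1\big).
$$

**(b)** *As $t\to\infty$,*

$$
t^{n/4-1}\|u(t)\|_2\to N_1(P_{u_1},P_{\theta_0}),\qquad
t^{n/4}\|\theta(t)\|_2\to N_3(P_{u_1},P_{\theta_0}).
$$

**(c)** *For all sufficiently large $t$,*

$$
\|u(t)\|_2\ge c\,t^{1-n/4}\big(|P_{u_1}|+|P_{\theta_0}|\big),\qquad
\|\theta(t)\|_2\ge c\,t^{-n/4}\big(|P_{u_1}|+|P_{\theta_0}|\big).
$$

Parts (a) and (c) contain Theorem CI. As in [2], the time from which the lower bounds hold depends on the data.

The main contribution is the proof. The singular factor $|\xi|^{-2}$ multiplies only *off-diagonal* entries of a matrix exponential $e^{t|\xi|^2A}$, and these vanish at $\xi=0$. This removes the need for explicit kernels. Dominated convergence then replaces the profile and remainder estimates.

The statement also improves on Theorem CI. The normalized norms converge, and either nonzero mass forces the optimal rate for both unknowns. Only $L^1$ norms of the data appear, although the removal of the weight was anticipated in [3].

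The tools are standard. The energy variables and the bound (3) below are known from the works above. Step 1 is the usual dissipativity argument, in the spirit of Shizuta–Kawashima [8]. Step 3 is the classical rescaling argument for the heat equation; self-similarity is used for scalar damped equations in [4]. No result from these references is assumed.

## 2. Proof of Theorem 1

Fix $\xi\ne0$ and put $s=t|\xi|^2$. By (1), the vector $y=(|\xi|^2\hat u,\hat u_t,\hat\theta)^T$, as a function of $s$, satisfies

$$
y_1'=y_2,\qquad y_2'=-y_1+y_3,\qquad \epsilon y_3'=-y_2-y_3. \tag{2}
$$

Write this as $y'=Ay$ and set $E(s)=e^{sA}$. The matrix $A$ does not depend on $\xi$.

**Step 1: the ODE.** Solutions of (2) have the following property:

$$
\text{if } y_1\equiv0 \text{ or } y_3\equiv0 \text{ on }(0,\infty),\text{ then } y\equiv0. \tag{$*$}
$$

Indeed, the first or third equation gives $y_2\equiv0$, and the second then gives $y_1\equiv y_3$.

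They also satisfy

$$
\big(|y_1|^2+|y_2|^2+\epsilon|y_3|^2\big)'=-2|y_3|^2 .
$$

Apply this to $y=e^{\lambda s}z$, where $Az=\lambda z$ and $z\ne0$. Since $z_3\ne0$ by $(*)$, we get $\operatorname{Re}\lambda<0$. Hence, for some $\gamma>0$,

$$
|E(s)|\le Ce^{-2\gamma s}\qquad(s\ge0). \tag{3}
$$

**Step 2: there is no singularity.** Put

$$
Z=(u/t,\;u_t,\;\theta)^T,\qquad F=(u_0/t,\;u_1,\;\theta_0)^T .
$$

Since $|\xi|^2=s/t$, the formula $y(s)=E(s)y(0)$ reads

$$
\hat Z(t,\xi)=M(t|\xi|^2)\hat F(t,\xi),\qquad
M(s)=\begin{pmatrix}
E_{11}&E_{12}/s&E_{13}/s\\
sE_{21}&E_{22}&E_{23}\\
sE_{31}&E_{32}&E_{33}
\end{pmatrix}. \tag{4}
$$

As $E$ is smooth and $E(0)=I$, the quotients $E_{12}/s$ and $E_{13}/s$ are bounded near $s=0$. Together with (3), this gives

$$
|M(s)|\le Ce^{-\gamma s}\qquad(s>0). \tag{5}
$$

**Step 3: rescaling.** Let $M_j$ be the $j$-th row of $M$, where $j\in\{1,3\}$. Plancherel's theorem and the substitution $\xi=\eta/\sqrt t$ give

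$$
t^{n/4}\|Z_j(t)\|_2=(2\pi)^{-n/2}\big\|M_j(|\eta|^2)\,\hat F(t,\eta/\sqrt t)\big\|_{L^2(d\eta)}. \tag{6}
$$

Since $|\hat F|\le t^{-1}\|u_0\|_1+\|u_1\|_1+\|\theta_0\|_1$, part (a) follows from (5).

The Fourier transform of an $L^1$ function is continuous. So for each $\eta$,

$$
\hat F(t,\eta/\sqrt t)\to p:=(0,P_{u_1},P_{\theta_0})^T\qquad(t\to\infty).
$$

By (5) and dominated convergence, (6) tends to $N_j(P_{u_1},P_{\theta_0})$, where

$$
N_j(a,b):=(2\pi)^{-n/2}\big\|M_j(|\eta|^2)(0,a,b)^T\big\|_{L^2(d\eta)} .
$$

**Step 4: the limit is a norm.** Clearly $N_j$ is a seminorm. If $N_j(a,b)=0$, then the $j$-th component of the solution $E(s)(0,a,b)^T$ of (2) vanishes for all $s>0$. By $(*)$, $a=b=0$. This proves (b).

All norms on $\mathbb C^2$ are equivalent, so $N_j(a,b)\ge2c(|a|+|b|)$ for some $c>0$. Thus (b) implies (c) if $p\ne0$, and (c) is trivial if $p=0$. ∎

**Example.** For $n=2$, polar coordinates and the energy identity of Step 1, applied to $y=E(s)p$, give

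$$
\lim_{t\to\infty}t\,\|\theta(t)\|_2^2=\frac1{4\pi}\int_0^\infty|y_3|^2\,ds=\frac{|P_{u_1}|^2+\epsilon|P_{\theta_0}|^2}{8\pi}.
$$

The proof of the main theorem is complete. The next two sections recover the other results stated in [2, Section 2].

## 3. Asymptotic profiles

Let $(u^*,\theta^*)$ be the solution with data $(0,P_{u_1}\delta,P_{\theta_0}\delta)$, where $\delta$ is the Dirac mass. It is given by (4) with $\hat F$ replaced by $p$.

**Corollary 2.** *If $u_0\in L^1$ and $u_1,\theta_0\in L^{1,1}$, then for all $t>0$,*

$$
t^{-1}\|(u-u^*)(t)\|_2+\|(\theta-\theta^*)(t)\|_2
\le Ct^{-n/4}\big(t^{-1}\|u_0\|_1+t^{-1/2}\|(u_1,\theta_0)\|_{L^{1,1}}\big).
$$

*Proof.* Identity (6) holds for the difference, with $\hat F-p$ in place of $\hat F$. Since $|e^{-ix\cdot\xi}-1|\le|x||\xi|$,

$$
|\hat F(t,\eta/\sqrt t)-p|\le t^{-1}\|u_0\|_1+t^{-1/2}|\eta|\big(\|u_1\|_{L^{1,1}}+\|\theta_0\|_{L^{1,1}}\big).
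$$

Now use (5). ∎

For $\epsilon=1$ this gives [2, Corollary 2.1], without the low-frequency cut-off used there. We check that the profiles agree, which is the only place where the roots need names.

Let $-a_0$ and $-a_1\pm ia_2$ be the roots of $\lambda^3+\lambda^2+2\lambda+1$. Set

$$
\kappa=a_0^2+a_2^2-a_1^2,\qquad d=(a_0-a_1)^2+a_2^2=\kappa-2a_1(a_0-a_1),
$$

$$
g(s)=e^{-a_0s}-e^{-a_1s}\cos a_2s,\qquad h(s)=a_2^{-1}e^{-a_1s}\sin a_2s .
$$

The profiles in [2] have Fourier transforms $|\xi|^{-2}\phi(s)$ and $\phi''(s)+\phi(s)$, where

$$
\phi=d^{-1}\Big[(2a_1P_{u_1}+P_{\theta_0})\,g+\big(\kappa P_{u_1}+(a_0-a_1)P_{\theta_0}\big)\,h\Big].
$$

At $s=0$ we have $(g,g',g'')=(0,a_1-a_0,\kappa)$ and $(h,h',h'')=(0,1,-2a_1)$. Hence $(\phi,\phi',\phi'')(0)=(0,P_{u_1},P_{\theta_0})$. Also $\phi'''+\phi''+2\phi'+\phi=0$. Therefore $(\phi,\phi',\phi''+\phi)^T$ solves (2) with initial value $p$, and the profiles are $u^*$ and $\theta^*$.

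## 4. The singular limit $\epsilon\to0$

Following [2], where they are called $u^0$ and $u^{I,1}$, define $v$ and $w$ by

$$
\begin{aligned}
v_{tt}+\Delta^2v-\Delta v_t&=0, &(v,v_t)|_{t=0}&=(u_0,u_1),\\
w_{tt}+\Delta^2w-\Delta w_t&=v_{tt}, &(w,w_t)|_{t=0}&=(0,0).
\end{aligned}
$$

Let $u$ solve (1), and put $R_1=u-v$ and $R_2=u-v-\epsilon w$.

**Theorem 3.** *There is an absolute constant $C$ such that, for all $n\ge1$, $\epsilon>0$, $t\ge0$ and $k\in\{1,2\}$,*

$$
\begin{aligned}
\|\Delta R_k(t)\|_2+\|\partial_tR_k(t)\|_2&\le C\epsilon\|u_1+\theta_0\|_2+C\epsilon^k\big(\|\Delta u_0\|_2+\|u_1\|_2\big),\\
\|R_k(t)\|_2&\le C\epsilon\|u_1+\theta_0\|_{\dot H^{-2}}+C\epsilon^k\big(\|u_0\|_2+\|u_1\|_{\dot H^{-2}}\big).
\end{aligned}
$$

*Each inequality holds whenever its right side is finite.*

The case $k=1$ contains [2, Theorem 2.2]. The case $k=2$ with $\theta_0=-u_1$ contains [2, Theorem 2.3]. For the energy estimates this is immediate. The displacement estimates in [2] assume $n\ge3$, $u_1\in L^2\cap L^{1,1}$ and $P_{u_1}=0$. In that case

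$$
|\xi|^{-2}|\hat u_1(\xi)|\le|\xi|^{-1}\|u_1\|_{L^{1,1}},
$$

which is square integrable on the unit ball, so $\|u_1\|_{\dot H^{-2}}\le C_n\|u_1\|_{L^2\cap L^{1,1}}$. The option of assuming $u_1\in\dot H^{-2}$ instead is noted in [2].

The proof uses the energy of Step 1, after subtracting a standard initial-layer corrector. Eliminating $y_2$ and $y_3$ from (2) gives $Ly_1=0$, where

$$
L\rho:=\epsilon(\rho'''+\rho')+\rho''+\rho'+\rho .
$$

**Lemma 4.** *Let $\rho\in C^3[0,\infty)$ satisfy $\rho(0)=\rho'(0)=0$. Then*

$$
\sup_{s\ge0}\big(|\rho|^2+|\rho'|^2\big)^{1/2}\le2\epsilon|\rho''(0)|+\|L\rho\|_{L^2(0,\infty)} .
$$

*Proof.* Put $f=L\rho$, $b=\rho''(0)$ and $q=\rho''+\rho-be^{-s/\epsilon}$. Then $q(0)=0$ and $\epsilon q'=f-\rho'-q$. So $H=|\rho|^2+|\rho'|^2+\epsilon|q|^2$ satisfies $H(0)=0$ and

$$
H'=2\operatorname{Re}\big(be^{-s/\epsilon}\,\overline{\rho'}\big)+2\operatorname{Re}(f\bar q)-2|q|^2
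\le2|b|e^{-s/\epsilon}\sqrt H+|f|^2 .
$$

For $S>0$ let $K=\max_{[0,S]}\sqrt H$. Integration gives $K^2\le2\epsilon|b|K+\|f\|_{L^2}^2$. Hence $K\le2\epsilon|b|+\|f\|_{L^2}$. ∎

*Proof of Theorem 3.* Fix $\xi\ne0$. Write $|\xi|^2\hat v=\alpha(s)$ and $|\xi|^2\hat w=\beta(s)$, with $s=t|\xi|^2$. Then

$$
\alpha''+\alpha'+\alpha=0,\qquad \beta''+\beta'+\beta=\alpha'',
$$

with $(\alpha,\alpha')(0)=(|\xi|^2\hat u_0,\hat u_1)$ and $(\beta,\beta')(0)=(0,0)$. This linear system is independent of $\xi$ and $\epsilon$, and all its characteristic roots have real part $-1/2$. So $\alpha$, $\beta$ and their first three derivatives are bounded by $Cme^{-s/4}$, where $m=|\xi|^2|\hat u_0|+|\hat u_1|$.

Let $\rho_1=y_1-\alpha$ and $\rho_2=\rho_1-\epsilon\beta$. Then $(\rho_k,\rho_k')=(|\xi|^2\hat R_k,\partial_t\hat R_k)$, and this pair vanishes at $s=0$. Using $\alpha'''+\alpha'=-\alpha''$, we find

$$
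\begin{aligned}
L\rho_1&=\epsilon\alpha'', & \rho_1''(0)&=\hat u_1+\hat\theta_0,\\
L\rho_2&=-\epsilon^2(\beta'''+\beta'), & \rho_2''(0)&=\hat u_1+\hat\theta_0-\epsilon\beta''(0).
\end{aligned}
$$

Lemma 4 now yields

$$
|\xi|^2|\hat R_k|+|\partial_t\hat R_k|\le C\epsilon|\hat u_1+\hat\theta_0|+C\epsilon^k\big(|\xi|^2|\hat u_0|+|\hat u_1|\big).
$$

Taking $L^2$ norms in $\xi$ gives the first estimate. Dividing by $|\xi|^2$ before taking norms gives the second. ∎

## References

Statement numbers for [2] refer to the arXiv version.

1. H. S. Aslan and W. Chen, *On the Cauchy problem for semilinear thermoelastic plate systems in the $L^q$ framework*, arXiv:1904.00778 (revised version).
2. W. Chen and R. Ikehata, *Optimal large-time estimates and singular limits for thermoelastic plate equations with the Fourier law*, arXiv:2205.04634.
3. W. Chen and Y. Liu, *A note on asymptotic profiles for the thermoelastic plate system*, arXiv:2207.01757.
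4. M. D'Abbicco, M. R. Ebert and S. Lucente, *Self-similar asymptotic profile of the solution to a nonlinear evolution equation with critical dissipation*, Math. Methods Appl. Sci. 40 (2017), 6480–6494.
5. R. Denk and R. Racke, *$L^p$-resolvent estimates and time decay for generalized thermoelastic plate equations*, Electron. J. Differential Equations 2006, No. 48, 1–16.
6. J. E. Muñoz Rivera and R. Racke, *Smoothing properties, decay, and global existence of solutions to nonlinear coupled systems of thermoelastic type*, SIAM J. Math. Anal. 26 (1995), 1547–1563.
7. R. Racke and Y. Ueda, *Dissipative structures for thermoelastic plate equations in $\mathbb R^n$*, Adv. Differential Equations 21 (2016), 601–630.
8. Y. Shizuta and S. Kawashima, *Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation*, Hokkaido Math. J. 14 (1985), 249–275.
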